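\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}\newcommand{\B}{\mathcal B}\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}\newcommand{\Op}{\mathcal O}\newcommand{\bC}{\mathbf C}
\newcommand{\Pl}{\mathcal P}
\newcommand{\Pd}{\mathcal P^{\diamondsuit}}
\newcommand{\Pn}{\mathcal P^{\diamondsuit,\mathrm{nc}}}
\newcommand{\mP}{\mathsf P}\newcommand{\mR}{\mathsf R}
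\newcommand{\mM}{\mathsf M}\newcommand{\mS}{\mathsf S}
\newcommand{\Mr}{\mathsf M^{\mathrm r}}\newcommand{\Sr}{\mathsf S^{\mathrm r}}
\newcommand{\pl}{\circledast}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\aut}{aut}

\begin{document}
\title{A classification of plethystic bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the incidence bialgebras of Cebrian's $\T$-construction for an arbitrary locally finite operad, and we decide when two of them are isomorphic. They are the bialgebras of plethysm in variables indexed by the arrows of a category. For commuting variables, this category is a complete invariant over $\Q$, and the category with its symmetry factors is a complete invariant over $\Z$. For noncommuting variables the complete invariant is a linear operad, and distinct categories can give the same bialgebra. In particular we characterize the operads that produce classical plethysm, find all automorphisms of the classical plethystic bialgebra, and show that Nava's three bialgebras are pairwise nonisomorphic over $\Z$.
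\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

P\'olya's plethysm $G\pl F$ of two power series in $x_1,x_2,\dots$ is obtained by substituting $F(x_n,x_{2n},\dots)$ for the variable $x_n$ of $G$. The coefficients of a generic series generate a bialgebra $\Pl$ whose comultiplication records this substitution. Each combinatorial model of plethysm normalizes the coefficients in its own way, by writing
\[
F=\sum_\lambda F_\lambda\frac{x_1^{\lambda_1}x_2^{\lambda_2}\cdots}{\aut(\lambda)},\qquad \aut(\lambda)=\prod_n w(n)^{\lambda_n}\lambda_n!.
\]
The partitionals of Nava and Rota \cite{NR} have $w(n)=n!$, the permutationals of Bergeron \cite{Ber} have $w(n)=n$, and the linear partitionals of Nava have $w(n)=1$. The three bialgebras are studied in \cite{Nava}. M\'endez and Nava \cite{MN} extended plethysm to variables indexed by a monoid.

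Cebrian realized the partitional bialgebra as the incidence bialgebra of a Segal groupoid \cite{Ceb1}. He then explained this model by a construction $\T$ on operads \cite{Ceb2}, which extends one of Giraudo \cite{Gir}. The main results of \cite[\S5]{Ceb2} identify the incidence bialgebras of $\T Q$ when $Q$ is $\mathsf{Sym}$, $\mathsf{Ass}$, a colored version of these, or a locally finite monoid. They come in three forms: with everything commuting, with noncommuting variables, and with noncommuting variables and coefficients. Two questions remain: which bialgebras do the other operads produce, and when do two operads produce the same one? We answer both, in all three forms.

As in \cite{Ceb2}, operads are locally finite and have a set of colors. To such an operad $Q$ we attach a category $C$ and a weight $w$ on its arrows. For a symmetric operad, an arrow is an orbit of operations whose inputs all have one color, and its weight is the order of the stabilizer. A category $C$ has a plethysm in variables $x_f$ indexed by its arrows, and hence three bialgebras $\Pl_C$, $\Pd_C$ and $\Pn_C$. For $C=(\N^+,\times)$ these are the bialgebras of classical plethysm.

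\begin{introthm}[\ref{thm:real}]
For every locally finite operad $Q$, the three incidence bialgebras of $\T Q$ are $\Pl_C$, $\Pd_C$ and $\Pn_C$, with symmetry factors given by $w$.
\end{introthm}

This contains the identifications of \cite[\S5]{Ceb2}. It also yields the permutational bialgebra, which is not among them. The proof is a short computation with Green functions in the manner of \cite{GKT1,KW}. Most of our work goes into the converse.

\begin{introthm}[\ref{thm:rigid}, \ref{thm:int}]
Over any field of characteristic zero, $\Pl_C\cong\Pl_{C'}$ if and only if $C\cong C'$. Their integral forms are isomorphic if and only if there is a weight-preserving isomorphism $C\cong C'$.
\end{introthm}

The integral form is defined for all ordinary symmetric and nonsymmetric operads (Proposition \ref{prop:int}). The theorem cannot be read off from the linear terms of the series, which see only the algebra of $C$. For instance, the two monoids of order two have isomorphic algebras.

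\begin{introthm}[\ref{thm:nc}, \ref{cor:groups}]
Let $\Op_C$ be the completed linearization of the nonsymmetric $\T$-construction of $C$. Then
\[
\Pd_C\cong\Pd_{C'}\iff\Pn_C\cong\Pn_{C'}\iff\Op_C\cong\Op_{C'}.
\]
For finite groups this happens exactly when the representation categories are monoidally equivalent.
\end{introthm}

By examples of Galindo \cite{Gal}, the category is therefore not determined by $\Pd_C$, even over $\Q$. It is determined in the classical case. Thus, in each of the three forms, \emph{$\T Q$ produces the bialgebra of classical plethysm if and only if $C\cong(\N^+,\times)$} (Corollary \ref{cor:classical}).

The closest results we know to Theorems B and C concern the endomorphism semigroups of polynomial and free associative algebras. Their automorphisms are semi-inner, up to reversal of words \cite{Berz,BBL,BL}. Those results treat abstract semigroups, with no category acting. Our method is to convert an isomorphism into a twist in the sense of Drinfeld. For finite groups, the triviality of symmetric twists is a known consequence of Tannaka duality \cite{DM}, and general twists lead to the isocategorical groups of Etingof and Gelaki \cite{EG}. Representations of a category need not have duals, and we give a direct argument. We also use the theorem of Hua and Jacobson--Rickart on Jordan homomorphisms \cite{JR}.

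Section \ref{sec:prelim} recalls the $\T$-construction and the incidence bialgebra. Section \ref{sec:pleth} defines plethysm over a category and proves Theorem A. Sections \ref{sec:comm} and \ref{sec:int} prove the two halves of Theorem B, and Section \ref{sec:nc} proves Theorem C.

\subsection*{List of notations}
\begin{tabular}{rl}
$k$ & a field of characteristic zero\\
$C$, $C_0$, $w$ & locally finite category, its objects, its weight (\ref{def:hcat})\\
$W$, $\Lambda$ & words and multisets of arrows with a common target (\S\ref{ss:series})\\
$N$, $M$ & series in noncommuting and in commuting variables (\S\ref{ss:series})\\
$I$ & the algebra of series of degree one (\S\ref{ss:series})\\
$X$ & the unit $\sum_c x_{1_c}$ for plethysm (\S\ref{ss:series})\\
$N'$, $M'$, $I'$ & the same spaces for a second category $C'$
\end{tabular}

\section{Operads and incidence bialgebras}\label{sec:prelim}

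\subsection{The $\T$-construction}

Let $\mM$ and $\mS$ be the monads on groupoids that form finite lists. A morphism of lists is a list of morphisms, together with a permutation in the case of $\mS$. Restricting to nonempty lists gives monads $\Mr$ and $\Sr$. Reduced nonsymmetric and symmetric operads are examples of $\Mr$-operads and $\Sr$-operads in groupoids \cite[\S1]{Ceb2}.

The $\T$-construction has two steps. The first \cite[\S3.2]{Ceb2} keeps those operations of $Q$ whose inputs all have the same color. They are the arrows of a category $\bC$ internal to groupoids, with a discrete groupoid of objects. The composite $f\circ g$ is obtained by plugging $g$ into every input of $f$. Every such $\bC$ occurs, since a category is an operad for the identity monad.

\begin{definition}\label{def:hcat}
The \emph{homotopy category} $C$ of $\bC$ has the same objects as $\bC$, and its arrows are the isomorphism classes of arrows of $\bC$. The \emph{weight} of an arrow $f$ is $w(f)=|\Aut f|$. We call $C$ \emph{locally finite} if each arrow has finitely many factorizations $f\circ g$. We call $\bC$ locally finite if, in addition, all weights are finite.
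\end{definition}

A locally finite operad has a locally finite $\bC$ \cite[\S3.4]{Ceb2}. We use nothing else about $Q$. From now on all categories denoted $\bC$, $C$ or $C'$ are locally finite.

The second step \cite[\S\S3.1, 4.1]{Ceb2} depends on a monad $\mP\in\{\Mr,\Sr\}$. Write $\bC_c$ for the groupoid of arrows with target $c$. The $\mP$-operad $\T_\mP Q=\T_\mP\bC$ has the objects of $\bC$ as colors, and $\mP(\bC_c)$ as its groupoid of operations with output $c$. The inputs of $(f_1,\dots,f_n)$ are the sources of the $f_i$. Plugging $(g_1,\dots,g_m)$ into the $i$th input replaces $f_i$ by $f_i\circ g_1,\dots,f_i\circ g_m$.

\subsection{The incidence bialgebra}

Let $O=\T_\mP\bC$, and let $(\mP,\mR)$ be one of $(\Sr,\mS)$, $(\Mr,\mS)$ and $(\Mr,\mM)$. Write $O_1$ for the groupoid of operations. Write $O_2=\mP O_1\times_{\mP O_0}O_1$ for the groupoid of lists $\xi=(\kappa_1,\dots,\kappa_n;\omega)$ in which the $\kappa_i$ can be plugged into $\omega$. The bar construction $\B^\mR O$ is a locally finite monoidal Segal groupoid, with $\mR O_n$ in degree $n$ (see \cite[\S\S1.4, 3.4]{Ceb2} and \cite{KW}). Allowing the empty list in $\mR$ provides a unit.

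We denote by $|\B^\mR O|$ the homotopy cardinality of its incidence bialgebra \cite{GKT2}. As a $\Q$-algebra it is free on the symbols $\delta_\nu$, $\nu\in\pi_0O_1$, and these commute when $\mR=\mS$. The element $\Delta(\delta_\nu)$ is computed from the homotopy fiber of composition over $\nu$. A component $\xi$ of $O_2$ over $\nu$ contributes cardinality $|\Aut\nu|/|\Aut\xi|$ to this fiber. Hence
\begin{equation}\label{eq:inc}
\frac{\Delta(\delta_\nu)}{|\Aut\nu|}=\sum_{\xi}\frac{1}{|\Aut\xi|}\,\delta_{\kappa_1}\cdots\delta_{\kappa_n}\otimes\delta_\omega ,
\end{equation}
where $\xi\in\pi_0O_2$ runs over the classes with composite $\nu$. Likewise $\epsilon(\delta_\nu)/|\Aut\nu|$ equals $1$ on the classes of identities and $0$ on the others.

\section{Plethysm over a category}\label{sec:pleth}

\subsection{Series and their bialgebras}\label{ss:series}

Let $W$ be the set of nonempty words in arrows of $C$ with a common target. Let $\Lambda$ be the set of the corresponding multisets. For a commutative ring $R$ put
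\[
N(R)=\prod_{\omega\in W}R\,x_\omega,\qquad M(R)=\prod_{\lambda\in\Lambda}R\,x_\lambda .
\]
These are algebras of series without constant term in variables $x_f$, which commute in $M(R)$. We set $x_fx_g=0$ when $f$ and $g$ have different targets.

Write $N=N(k)$ and $M=M(k)$, and let $N_n$ and $M_n$ be the parts of degree $n$. Sorting words by target gives $N=\prod_{c\in C_0}N^c$, where each algebra $N^c$ has no zero divisors. We identify $M_n$ with the subspace of $N_n$ invariant under permutation of letters, through the quotient map. All these spaces carry the product topology. A \emph{topological basis} is a family that identifies a space with a product of copies of $k$.

For an arrow $f$, let $f_*$ be the continuous algebra endomorphism with $f_*x_g=x_{f\circ g}$ if the composite exists, and $f_*x_g=0$ otherwise. For $G=\sum G_\omega x_\omega\in N_n$, and $F_1,\dots,F_n$ all in $N$ or all in $M$, define
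\begin{equation}\label{eq:operad}
G(F_1,\dots,F_n)=\sum_{\omega=f_1\cdots f_n}G_\omega\,(f_{1*}F_1)\cdots(f_{n*}F_n).
\end{equation}
A \emph{factor} of an arrow $f$ is an arrow $g$ with $f=h\circ g\circ h'$ for some $h,h'$. Each arrow has finitely many factors, so each coefficient in \eqref{eq:operad} is a finite sum.

Since $f_*g_*=(f\circ g)_*$, the spaces $N_n$ form a linear nonsymmetric operad $\Op_C$ with unit $X=\sum_cx_{1_c}$. It is the completed linearization of $\T_{\Mr}C$, summed over all colors. Both $N$ and $M$ are algebras over it. \emph{Plethysm} is the operation
\[
G\pl F=\sum_{n\ge1}G_n(F,\dots,F),
\]
where $G_n$ is the part of $G$ of degree $n$. It makes $N(R)$ and $M(R)$ monoids with unit $X$, and it is linear in $G$. Note that $X^2\pl F=F^2$.

The space $I=N_1=M_1$ is an associative algebra under plethysm. In $I$ we write $f$ for $x_f$ and $\circ$ for $\pl$, and we put $a_*F=a\pl F$ for $a\in I$. If $S$ is a finite set of arrows closed under factors, keeping the coefficients indexed by $S$ gives a finite-dimensional quotient algebra $I_S$. The algebra $I$ is the inverse limit of these quotients.

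\begin{definition}
Let $\Pl_C=k[a_\lambda\mid\lambda\in\Lambda]$, $\Pd_C=k[a_\omega\mid\omega\in W]$ and $\Pn_C=k\langle a_\omega\mid\omega\in W\rangle$. In each case form the generic series $\Gamma=\sum_\nu a_\nu x_\nu$, whose coefficients commute with the variables. The \emph{plethystic bialgebra} structure is given, coefficient by coefficient, by
\begin{equation}\label{eq:delta}
\Delta\Gamma=\sum_{\nu=f_1\cdots f_n}(f_{1*}\Gamma)\cdots(f_{n*}\Gamma)\otimes a_\nu,\qquad \epsilon\Gamma=X .
\end{equation}
Given a weight $w$, put $A_\nu=\aut(\nu)\,a_\nu$, where
\[
\aut(\lambda)=\prod_fw(f)^{\lambda_f}\lambda_f!\quad(\lambda\in\Lambda),\qquad
\aut(f_1\cdots f_n)=\prod_iw(f_i)\quad(f_1\cdots f_n\in W).
\]
\end{definition}

Thus $\Pl_C$ and $\Pd_C$ represent the monoid functors $M(-)$ and $N(-)$, with the convention $\Delta(a)(F,G)=a(G\pl F)$. The abelianization of $\Pn_C$ is $\Pd_C$.

\subsection{Realization}

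\begin{theorem}\label{thm:real}
Let $k=\Q$. For every locally finite $\bC$, the assignment $\delta_\nu\mapsto A_\nu$ defines isomorphisms of bialgebras
\[
|\B^\mS\T_{\Sr}\bC|\cong\Pl_C,\qquad |\B^\mS\T_{\Mr}\bC|\cong\Pd_C,\qquad |\B^\mM\T_{\Mr}\bC|\cong\Pn_C .
\]
\end{theorem}
\begin{proof}
The set $\pi_0O_1$ is $\Lambda$ for $\mP=\Sr$ and $W$ for $\mP=\Mr$. In both cases $|\Aut\nu|=\aut(\nu)$. So the assignment is an algebra isomorphism compatible with the counits, and it identifies $\Gamma$ with $\sum_\nu\delta_\nu x_\nu/|\Aut\nu|$.

Let $D_c$ be the groupoid of pairs $(f,\kappa)$, where $f\in\bC_c$ and $\kappa$ is an operation whose output is the source of $f$. The colors are discrete, so $|\Aut(f,\kappa)|=w(f)|\Aut\kappa|$. Since $\mP$ preserves pullbacks, $O_2\cong\coprod_c\mP(D_c)$. The composite of the list $((f_1,\kappa_1),\dots,(f_n,\kappa_n))$ has monomial $(f_{1*}x_{\kappa_1})\cdots(f_{n*}x_{\kappa_n})$.

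Put $\gamma_n=1$ for $\Mr$ and $\gamma_n=1/n!$ for $\Sr$. A sum over $\pi_0\mP(D_c)$ weighted by $1/|\Aut\xi|$ equals the sum over lists $(d_1,\dots,d_n)$ in $\pi_0D_c$ weighted by $\gamma_n/\prod_i|\Aut d_i|$. Therefore \eqref{eq:inc} gives
\[
\Delta\Gamma=\sum_{f_1\cdots f_n\in W}\gamma_n\,(f_{1*}\Gamma)\cdots(f_{n*}\Gamma)\otimes\frac{\delta_{(f_1,\dots,f_n)}}{w(f_1)\cdots w(f_n)} .
\]
For $\Mr$ this is \eqref{eq:delta}. For $\Sr$ we obtain \eqref{eq:delta} by collecting the $n!/\prod_f\lambda_f!$ words with multiset $\lambda$.
\end{proof}

\begin{example}
The operads $\mathsf{Sym}$ and $\mathsf{Ass}$ both have $C=(\N^+,\times)$, with $w(n)=n!$ and $w(n)=1$ respectively. For their $r$-colored versions, $C$ is the product of this monoid with the contractible groupoid on $r$ objects. That groupoid alone gives the Fa\`a di Bruno bialgebras in $r$ variables. A monoid gives the plethysm of \cite{MN}. These are the cases of \cite[\S5]{Ceb2}.
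\end{example}

\begin{example}
Let $\bC$ have one object and an arrow $n$ for each $n\ge1$, whose automorphisms are the $n$th roots of unity. Compose arrows, and also automorphisms, by multiplication. The operations of $\T_{\Sr}\bC$ then form a groupoid equivalent to that of nonempty finite sets with a permutation. We have $\aut(\lambda)=\prod_nn^{\lambda_n}\lambda_n!$, so we obtain the permutational bialgebra with its usual generators.
\end{example}

\section{Commuting variables}\label{sec:comm}

An isomorphism of bialgebras $\Pl_{C'}\to\Pl_C$ amounts to an isomorphism of monoids $M(R)\to M'(R)$, natural in the $k$-algebra $R$. We call it simply an \emph{isomorphism} $M\to M'$, and we do the same for $\Pd$ and $N$. It is \emph{linear} if each coordinate of the image is a finite linear combination of coordinates of the argument.

\subsection{Linearization}

We state the first step over a ring, for use in Section \ref{sec:int}.

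\begin{lemma}\label{lem:lin}
Let $K$ be a commutative ring. Let $E$ and $E'$ be monoid functors on commutative $K$-algebras, each represented by a polynomial ring. Suppose that in both of them $G\pl F$ is linear in $G$ and $G\pl0=0$. For every isomorphism $\phi\colon E\to E'$ there is an invertible $U\in E'(K)$ such that $G\mapsto U\pl\phi(G)\pl U^{-1}$ is linear.
\end{lemma}
\begin{proof}
Since $0$ is the only absorbing element, $\phi(0)=0$. The coordinates of $\phi$ are polynomials. Their linear parts define a linear map $\ell$, whose inverse is the linear part of $\phi^{-1}$. Put $U=\ell(X)$, where $X$ is the unit of $E$.

Adjoin a scalar $\varepsilon$ with $\varepsilon^2=0$. Applying $\phi$ to $\varepsilon G=(\varepsilon X)\pl G$ gives $\varepsilon\ell(G)=(\varepsilon U)\pl\phi(G)$. Hence $\ell(G)=U\pl\phi(G)$. Left multiplication by $U$ is therefore a bijection of $E'(K)$, so $U$ is invertible. Finally, $U\pl\phi(G)\pl U^{-1}=\ell(G)\pl U^{-1}$ is linear in $G$.
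\end{proof}

Let $\psi$ be a linear isomorphism $M\to M'$ or $N\to N'$. It fixes $tX$ for every scalar $t$. As $G\pl tX=\sum_nt^nG_n$, it preserves degrees. In particular it restricts to an isomorphism of topological algebras $\alpha\colon I\to I'$. Put
\[
J=\psi(X^2)\in N'_2,\qquad F*G=J(F,G).
\]
In the commuting case $J$ is symmetric, by our identification of $M'_2$. Applying $\psi$ to $X^2\pl F=F^2$ and to $f\pl X^2=X^2\pl f$ gives
\begin{align}
\psi(F^2)&=\psi F*\psi F,\label{eq:square}\\
\alpha(f)_*J&=J(\alpha f,\alpha f)\quad\text{in }N'_2.\label{eq:intertwine}
\end{align}
In the commuting case, \eqref{eq:intertwine} holds in $N'_2$ because both of its sides are symmetric.

\subsection{Twists}

\begin{definition}
An element $J=\sum J_{gh}x_gx_h\in N'_2$ is a \emph{twist} if
\begin{enumerate}[(i)]
\item $J(J,X)=J(X,J)$;
\item $X^2=\sum_{g,h}\bar J_{gh}\,J(x_g,x_h)$ for some scalars $\bar J_{gh}$.
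\end{enumerate}
\end{definition}

For a finite group, these are the cocycle condition and the invertibility condition of a Drinfeld twist.

Let $B$ be the space of finitely supported functions on the arrows of $C'$, with pointwise product $bb'$. Its linear dual is $I'$. For $a\in I'$ define $b^a\in B$ by $b^a(y)=\langle b,y\circ a\rangle$. Call a subspace of $B$ \emph{stable} if it is preserved by all the maps $b\mapsto b^a$. A twist defines a second product on $B$,
\[
b\star b'=\sum_{g,h}J_{gh}\,b^g\,b'^h,\qquad\text{that is,}\qquad \langle b\star b',a\rangle=\langle b\otimes b',a_*J\rangle .
\]
The sum is finite, because $b^g=0$ unless $g$ is a factor of an arrow in the support of $b$. Let $B_S$ denote the functions supported on a set $S$.

\begin{lemma}\label{lem:B}
Let $J$ be a twist.
\begin{enumerate}[(i)]
\item The product $\star$ is associative.
\item If $S$ is finite and $y\circ g\in S$ implies $y\in S$, then $B_S$ is a stable ideal of $(B,\star)$.
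\item If $V$ and $V'$ are stable, then $V\star V'=VV'$, and this subspace is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
The two triple products, evaluated at $y$, are the pairings of $b\otimes b'\otimes b''$ with $y_*J(J,X)$ and $y_*J(X,J)$. This proves (i). Part (ii) is immediate from the formula for $\star$.

That formula also gives $V\star V'\subseteq VV'$. For the other inclusion, apply $y_*$ to condition (ii) of the definition and pair with $b\otimes b'$. The result is $bb'=\sum\bar J_{gh}\,b^g\star b'^h$. Stability follows from $(bb')^g=b^gb'^g$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $k$ be algebraically closed and let $\psi\colon M\to M'$ be a linear isomorphism. Then $J=\psi(X^2)$ is a twist, and $(B,\star)$ has a basis of orthogonal idempotents.
\end{lemma}
\begin{proof}
Since $J$ is symmetric, polarizing \eqref{eq:square} gives $\psi(FG)=\psi F*\psi G$. Hence $*$ is associative on $M'$. Evaluate $H=J(J,X)-J(X,J)\in N'_3$ on $X,X^2,X^4\in M'$. We obtain
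\[
\sum_{f,g,h} H_{fgh}\,x_fx_g^2x_h^4=0\quad\text{in }M'.
\]
By uniqueness of binary expansions, distinct triples $(f,g,h)$ give distinct monomials. So $H=0$.

Next write $\psi^{-1}(X^2)=\sum c_{fg}x_fx_g$ with $c_{fg}=c_{gf}$. Then $X^2=\sum c_{fg}J(\alpha f,\alpha g)$ in $M'_2$. Both sides are symmetric, so the equality holds in $N'_2$. Expanding $\alpha f$ and $\alpha g$ in arrows shows that $J$ is a twist.

The algebra $(B,\star)$ is commutative. Let $S$ be finite and closed under factors, and let $V$ be the nilradical of the finite-dimensional algebra $(B_S,\star)$. By \eqref{eq:intertwine}, each map $b\mapsto b^{\alpha f}$ is an endomorphism of this algebra, so it preserves $V$. The action of $I'$ on $B_S$ factors through $I'_S$, which is spanned by the images of the $\alpha f$. Hence $V$ is stable.

By Lemma \ref{lem:B}(iii), the powers of $V$ for $\star$ agree with its pointwise powers. The former eventually vanish, so $V=0$. Thus $(B_S,\star)$ is reduced, and so it is isomorphic to $k^{|S|}$. The $B_S$ are ideals that exhaust $B$, so their primitive idempotents together form the required basis.
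\end{proof}

\subsection{The classification}

Keep the hypotheses of Lemma \ref{lem:split}. We now place $C$ and $C'$ inside one category $\D$. Its set of objects is $C_0\sqcup C'_0$. To each object we attach an idempotent of $I'$ and an element of $M'_2$:
\[
e_d=\alpha(1_d),\quad q_d=\psi(x_{1_d}^2)\quad(d\in C_0),\qquad
e_c=1_c,\quad q_c=x_{1_c}^2\quad(c\in C'_0).
\]
The arrows are
\[
\D(x,y)=\{z\in e_y\circ I'\circ e_x\mid z\pl q_x=q_y\pl z\},
\]
composed in $I'$. The identity of $x$ is $e_x$, and every $\D(x,y)$ contains $0$.

\begin{lemma}\label{lem:basis}
For $Y,Y'\in\{C_0,C'_0\}$, the nonzero arrows of $\D$ from objects in $Y$ to objects in $Y'$ form a topological basis of $I'$. For $Y=Y'=C'_0$ they are the arrows of $C'$. For $Y=Y'=C_0$ they are the elements $\alpha f$, with $f$ an arrow of $C$.
\end{lemma}
\begin{proof}
For $x,y\in C'_0$ and $z=\sum z_gx_g$, the defining equation reads $\sum z_gx_g^2=(\sum z_gx_g)^2$. It holds precisely when $z$ is zero or a single arrow. The case $x,y\in C_0$ follows by transport along $\psi$.

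Now let $Y=C_0$ and $Y'=C'_0$. By Lemma \ref{lem:split}, the nonzero multiplicative functionals on $(B,\star)$ form a topological basis $Z$ of $I'$. The maps $b\mapsto b(g\circ-)$ and $b\mapsto b^{\alpha f}$ are endomorphisms of $(B,\star)$. So if $z\in Z$, each term of
\[
z=\sum_{c\in C'_0,\ d\in C_0}e_c\circ z\circ e_d
\]
is zero or belongs to $Z$. The nonzero terms are distinct, so there is exactly one of them.

For $z\in e_c\circ I'\circ e_d$, multiplicativity says that $z_*J=z^2$. Since $(e_d)_*J=q_d$, this is the equation $z\pl q_d=q_c\pl z$. Hence $Z$ is the set of nonzero arrows from $C_0$ to $C'_0$. For the remaining case, apply this result to $\psi^{-1}$ and transport along $\psi$.
\end{proof}

\begin{lemma}\label{lem:count}
Each isomorphism class of objects of $\D$ contains the same finite number of objects from $C_0$ as from $C'_0$.
\end{lemma}
\begin{proof}
Let $\sigma(x,y)$ be the number of split monomorphisms $x\to y$. Fix $x$, and let $Y$ be $C_0$ or $C'_0$. By Lemma \ref{lem:basis}, the nonzero arrows from $x$ to objects of $Y$ form a topological basis of $I'\circ e_x$. Choose a quotient $I'_S$ in which $e_x$ is nonzero. Every split monomorphism out of $x$ is nonzero in $I'_S$, whereas almost all members of a topological basis vanish there. So $\sum_{y\in Y}\sigma(x,y)$ is finite. It is the codimension in $I'\circ e_x$ of the closed span $V_Y$ of the remaining arrows from $x$ to $Y$.

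We claim that $V_Y$ does not depend on $Y$. Suppose that $z\colon x\to y$ is not a split monomorphism, with $y\in Y$. By Lemma \ref{lem:basis}, $e_y$ is a convergent linear combination of arrows $z'$ from $y$ to objects of $Y'$. No $z'\circ z$ is a split monomorphism, so $z=e_y\circ z\in V_{Y'}$. This proves the claim, and therefore
\begin{equation}\label{eq:sigma}
\sum_{d\in C_0}\sigma(x,d)=\sum_{c\in C'_0}\sigma(x,c)<\infty .
\end{equation}

In $e_x\circ I'\circ e_x$ every left invertible element is invertible, since this algebra is an inverse limit of finite-dimensional ones. Hence two objects that are retracts of each other are isomorphic. So the relation $\sigma(\xi,\eta)>0$ is a partial order on isomorphism classes. By \eqref{eq:sigma}, each class is finite and has finitely many classes above it.

Let $n(\eta)$ be the number of objects of $C_0$ in $\eta$ minus the number of objects of $C'_0$ in $\eta$. Equation \eqref{eq:sigma} says that $\sum_{\eta\ge\xi}\sigma(\xi,\eta)n(\eta)=0$ for every $\xi$. Since $\sigma(\xi,\xi)>0$, downward induction gives $n(\xi)=0$.
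\end{proof}

An isomorphism of categories $\theta\colon C\to C'$ induces an isomorphism $M\to M'$ by $x_f\mapsto x_{\theta f}$. We denote it by $\theta$ as well.

\begin{theorem}\label{thm:rigid}
The bialgebras $\Pl_C$ and $\Pl_{C'}$ are isomorphic if and only if the categories $C$ and $C'$ are isomorphic. If $k$ is algebraically closed, every isomorphism $M\to M'$ has the form
\[
F\longmapsto U^{-1}\pl\theta(F)\pl U,
\]
with $\theta\colon C\to C'$ an isomorphism and $U\in M'$ invertible. For a linear isomorphism we can take $U\in I'$.
\end{theorem}
\begin{proof}
By extension of scalars and Lemma \ref{lem:lin}, it suffices to treat a linear isomorphism $\psi$ over an algebraically closed field. Lemma \ref{lem:count} provides a bijection $\theta\colon C_0\to C'_0$ and isomorphisms $u_d\colon d\to\theta d$ in $\D$. The sums $u=\sum_du_d$ and $\sum_du_d^{-1}$ converge in $I'$, and they are inverse to each other.

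For $f\colon d\to d'$ in $C$, put
\[
\theta f=u\circ\alpha f\circ u^{-1}=u_{d'}\circ\alpha f\circ u_d^{-1}.
\]
By Lemma \ref{lem:basis}, this extends $\theta$ to an isomorphism of categories $C\to C'$. Moreover
\[
u\pl\psi(X^2)=\sum_du_d\pl q_d=\sum_dq_{\theta d}\pl u_d=X^2\pl u .
\]
So the linear isomorphism $F\mapsto u\pl\psi(F)\pl u^{-1}$ sends $X^2$ to $X^2$. It therefore preserves squares, and hence products. It is continuous and sends $x_f$ to $x_{\theta f}$, so it equals $\theta$.
\end{proof}

\begin{corollary}
Suppose that the only invertible arrows of $C$ are the identities. Then, for every $k$, the automorphism group of $M$ is $M(k)^\times\rtimes\Aut(C)$. In particular, the automorphisms of the classical plethystic bialgebra are obtained, in a unique way, by permuting the primes and then conjugating by a series with nonzero coefficient of $x_1$.
\end{corollary}
\begin{proof}
We first show that the pair $(U,\theta)$ is unique over $\bar k$. Suppose that it gives the identity. Then $U$ commutes with $2X$, so $U\in I$. It also commutes with $X^2$. As in Lemma \ref{lem:basis}, the part of $U$ with any given target is zero or a single arrow, and the same holds for $U^{-1}$. These arrows are inverse to one another, so $U=X$. Then $\theta$ is the identity.

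For an automorphism defined over $k$, uniqueness shows that $U$ is fixed by $\operatorname{Gal}(\bar k/k)$. So $U\in M(k)$. Finally, the automorphisms of $(\N^+,\times)$ are the permutations of the primes, and the invertible series are those with nonzero coefficient of $x_1$.
\end{proof}

\section{Symmetry factors}\label{sec:int}

Over $\Q$ the weight only rescales the generators. We show that it can be recovered from the integral structure. In this section $k=\Q$.

\subsection{Integral forms}

Let $\Pl_{C,w}^{\Z}\subset\Pl_C$ be the subring generated by the $A_\lambda$. By Theorem \ref{thm:real}, it is the $\Z$-span of the natural basis of the incidence bialgebra.

\begin{proposition}\label{prop:int}
The ring $\Pl^\Z_{C,w}$ is a bialgebra over $\Z$ if and only if $w(f)w(g)$ divides $w(f\circ g)$ for all composable $f$ and $g$. This holds for every ordinary symmetric or nonsymmetric operad.
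\end{proposition}
\begin{proof}
The coefficient of $A_g\otimes A_f$ in $\Delta(A_{f\circ g})$ is $w(f\circ g)/w(f)w(g)$. So the condition is necessary.

Assume the condition. Then $w(1_c)=1$, so the counit is integral. Put $z_f=x_f/w(f)$. For a torsion-free ring $R$, let $L(R)$ consist of the series $\sum_\lambda F_\lambda\prod_fz_f^{\lambda_f}/\lambda_f!$ with $F_\lambda\in R$. These series have no constant term, so $L(R)$ is closed under products and under $F\mapsto F^n/n!$. Since $f_*z_g$ is an integer multiple of $w(f)z_{f\circ g}$, we have in degree $n$
\begin{equation}\label{eq:div}
f_*L_n(R)\subseteq w(f)^nL_n(R).
\end{equation}
Plethysm substitutes $f_*F/w(f)$ for $z_f$, so it preserves $L(R)$. Taking $R=\Pl^\Z_{C,w}\otimes\Pl^\Z_{C,w}$ shows that $\Delta$ is integral.

For a nonsymmetric operad, $w=1$. For a symmetric one, the embedding $\mathfrak S_m\times\mathfrak S_n\to\mathfrak S_{mn}$ maps the product of the stabilizers of $f$ and $g$ into the stabilizer of $f\circ g$.
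\end{proof}

\subsection{The integral classification}

\begin{theorem}\label{thm:int}
Suppose that $w$ and $w'$ satisfy the condition of Proposition \ref{prop:int}. Then $\Pl^\Z_{C,w}\cong\Pl^\Z_{C',w'}$ as bialgebras if and only if there is an isomorphism $\theta\colon C\to C'$ with $w'(\theta f)=w(f)$ for all $f$.
\end{theorem}
\begin{proof}
Sufficiency is clear. Conversely, write $L_n=L_n(\Z)$. Lemma \ref{lem:lin} with $K=\Z$ gives a linear isomorphism $\psi\colon M\to M'$ with $\psi(L_n)=L'_n$. By Theorem \ref{thm:rigid}, there are an isomorphism $\theta$ and an invertible $u\in I'$, with coefficients in $\overline\Q$, such that $\theta f=u\circ\alpha f\circ u^{-1}$ for all $f$.

Fix $f$ and put $h=\theta f$. Transporting \eqref{eq:div} along $\psi$ gives $\alpha(f)_*L'_n\subseteq w(f)^nL'_n$. Also $g_*L'_n\subseteq L'_n$ for every arrow $g$ of $C'$. Let $c$ be the source of $h$, and put $G=x_{1_c}^n/n!\in L'_n$. Then
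\[
w'(h)^n\,\frac{z_h^n}{n!}=h_*G=\sum_{g,g'}u_g\,(u^{-1})_{g'}\;g_*\alpha(f)_*g'_*G .
\]
Each series $g_*\alpha(f)_*g'_*G$ lies in $w(f)^nL'_n$. It contributes to the coefficient of $z_h^n$ only if $g$ and $g'$ are factors of $h$.

It follows that $(w'(h)/w(f))^n$ lies in the $\Z$-module generated by the finitely many corresponding products $u_g(u^{-1})_{g'}$. This module does not depend on $n$. Hence the rational number $w'(h)/w(f)$ is an algebraic integer, and so an integer. The same argument for $\psi^{-1}$ and $\theta^{-1}$ shows that $w'(h)$ divides $w(f)$.
\end{proof}

\begin{example}
The partitional, permutational and exponential bialgebras have $C=(\N^+,\times)$, with $w(n)=n!$, $w(n)=n$ and $w(n)=1$. These weights satisfy the divisibility condition and have different sets of values. So the three bialgebras, which are isomorphic over $\Q$, are pairwise nonisomorphic over $\Z$.
\end{example}

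\section{Noncommuting variables}\label{sec:nc}

Let $\psi\colon N\to N'$ be a linear isomorphism, with $\alpha$, $J$ and $*$ as in Section \ref{sec:comm}. Polarizing \eqref{eq:square} now gives only
\begin{equation}\label{eq:jordan}
\psi(FG+GF)=\psi F*\psi G+\psi G*\psi F .
\end{equation}
We first show that $*$ is nevertheless associative.

\subsection{Associativity of the transported product}

\begin{lemma}\label{lem:assoc}
The product $*$ on $N'$ is associative.
\end{lemma}
\begin{proof}
No nonzero element of $N$ has square zero. By \eqref{eq:square},
\begin{equation}\label{eq:reduced}
F*F=0\quad\text{implies}\quad F=0\qquad(F\in N').
\end{equation}
Define four operations in the variables $F,G,H,L$, where $T=(F*G)*(H*L)$:
\begin{align*}
E_1&=(F*(G*H))*L-T,&E_2&=F*(G*(H*L))-T,\\
E_3&=((F*G)*H)*L-T,&E_4&=F*((G*H)*L)-T.
\end{align*}
Each $E_p$ is given through \eqref{eq:operad} by an element of $N'_4$.

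The product $F\bullet G=FG+GF$ on $N$ satisfies the Jordan identity $(X^2\bullet Y)\bullet X=X^2\bullet(Y\bullet X)$. Transporting it by \eqref{eq:jordan} and expanding, we obtain for every $Y\in N'$
\begin{equation}\label{eq:E}
E_1(Y,X,X,X)+E_2(X,Y,X,X)+E_3(X,X,Y,X)+E_4(X,X,X,Y)=0 .
\end{equation}

Call an arrow $f$ of $C'$ \emph{constant} if $f\circ g=f$ whenever the composite is defined. We claim that the coefficient of a word $f_1f_2f_3f_4$ in $E_p$ vanishes unless $f_p$ is constant. Suppose that $f_p\circ g\ne f_p$, and let $c$ be the target of $g$. Take $Y=x_{1_c}^4x_gx_{1_c}^4$ in \eqref{eq:E}. The term under consideration contributes the word of length twelve obtained from $f_1f_2f_3f_4$ by replacing $f_p$ with $f_p^4\,(f_p\circ g)\,f_p^4$. Its fourth letter is $f_p$. Among positions $5$ to $8$, only position $p+4$ holds a different letter. Any term of \eqref{eq:E} producing this word must thus have the same $f_p$, then the same $p$, and then the same remaining letters. The claim follows.

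Let $\K$ be the set of $F\in N'$ with $f_*F=0$ for every constant $f$. By the claim, $E_p$ vanishes whenever its $p$th argument lies in $\K$. For constant $f$ we have
\[
f_*(F*G)=s_f\,(f_*F)(f_*G).
\]
Here $s_f$ is the sum of the $J_{gh}$ over the arrows $g,h$ composable with $f$, which are finite in number because they are factors of $f$. So $\K$ is a two-sided ideal for $*$, and it contains every associator $[F,G,H]=(F*G)*H-F*(G*H)$. We now show in three steps that the associators vanish.
\begin{enumerate}[(a)]
\item Let $F,H\in\K$. Then $[F,G,H]*L=(E_3-E_1)(F,G,H,L)=0$. Taking $L=[F,G,H]$ and using \eqref{eq:reduced} gives $[F,G,H]=0$.
\item Let $F,L\in\K$. Then $F*[G,H,L]=E_4(F,G,H,L)+[F,G,H*L]=0$ by (a). Taking $F=[G,H,L]$ shows that an associator vanishes whenever its last argument is in $\K$.
\item Let $L\in\K$. By (b),
\begin{align*}
((F*G)*H)*L&=(F*G)*(H*L)=F*(G*(H*L))\\
&=F*((G*H)*L)=(F*(G*H))*L .
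\end{align*}
So $[F,G,H]*L=0$. Taking $L=[F,G,H]$ gives $[F,G,H]=0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The classification}

We use the following theorem of Hua and Jacobson--Rickart \cite{JR}, in characteristic zero. \emph{A linear map that preserves squares, from an associative algebra to an associative algebra without zero divisors, is a homomorphism or an antihomomorphism.}

\begin{theorem}\label{thm:nc}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\Pd_C\cong\Pd_{C'}$ as bialgebras;
\item $\Pn_C\cong\Pn_{C'}$ as bialgebras;
\item there is a continuous isomorphism of linear nonsymmetric operads $\Op_C\cong\Op_{C'}$.
\end{enumerate}
\end{theorem}
\begin{proof}
On generators, the comultiplication \eqref{eq:delta} of $\Pn_C$ is the transpose of the composition maps of $\Op_C$, and the counit is the transpose of the unit. So (iii) implies (ii). Abelianization shows that (ii) implies (i).

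Assume (i). By Lemma \ref{lem:lin} there is a linear isomorphism $\psi\colon N\to N'$. For each $c\in C_0$, compose $\psi^{-1}$ with the projection to $N^c$. By \eqref{eq:square}, Lemma \ref{lem:assoc} and the theorem just quoted, the resulting map $(N',*)\to N^c$ is a homomorphism or an antihomomorphism. Let $\rho\colon N\to N$ reverse the words in those $N^c$ for which it is not a homomorphism. Then
\[
\Psi=\psi\rho\colon N\longrightarrow(N',*)
\]
is a continuous isomorphism of graded algebras, and it equals $\alpha$ in degree one.

By \eqref{eq:intertwine}, $\alpha(f)_*$ is an endomorphism of $(N',*)$. So $\Psi f_*$ and $\alpha(f)_*\Psi$ are continuous algebra maps. They agree on the variables $x_g$, and hence they are equal. For $G=x_{f_1}\cdots x_{f_n}$ we conclude that
\begin{align*}
\Psi(G(F_1,\dots,F_n))&=(\alpha(f_1)_*\Psi F_1)*\cdots*(\alpha(f_n)_*\Psi F_n)\\
&=(\alpha f_1*\cdots*\alpha f_n)(\Psi F_1,\dots,\Psi F_n)\\
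&=(\Psi G)(\Psi F_1,\dots,\Psi F_n).
\end{align*}
The second equality is associativity in the operad $\Op_{C'}$. By linearity and continuity the identity holds for all $G\in N_n$. Since $\Psi(X)=X$, this proves (iii).
\end{proof}

\subsection{When the category is determined}

\begin{corollary}\label{cor:groups}
Let $C$ and $C'$ be finite groups. The conditions of Theorem \ref{thm:nc} hold if and only if $\operatorname{Rep}_kC$ and $\operatorname{Rep}_kC'$ are equivalent as $k$-linear monoidal categories. In particular, over $\Q$ there are nonisomorphic groups with $\Pd_C\cong\Pd_{C'}$ and $\Pn_C\cong\Pn_{C'}$.
\end{corollary}
\begin{proof}
Let $V$ and $V'$ be the regular representations. Evaluation at $1$ identifies $\operatorname{Hom}_C(V,V^{\otimes n})$ with $N_n$. This makes $\Op_C$ the coendomorphism operad of $V$.

Let $\Phi$ be a monoidal equivalence. The tensor product of a regular representation with any representation is a multiple of the regular one. So $\Phi V\otimes V'$ is a multiple of both $\Phi V$ and $V'$. Each of these two contains the trivial representation exactly once, so $\Phi V\cong V'$. Hence $\Op_C\cong\Op_{C'}$.

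Conversely, let $\Psi$ be an isomorphism of operads. Let $\alpha$ be its part of arity one, and put $J=\Psi(X^2)\in kC'\otimes kC'$. In the algebra $kC'\otimes kC'$ we have $\Psi(x_fx_g)=J\cdot(\alpha f\otimes\alpha g)$, so $J$ is invertible. It satisfies \eqref{eq:intertwine} and $J(J,X)=J(X,J)$, because $X^2$ satisfies the corresponding relations in $\Op_C$. These say that multiplication by $J$ is a natural and associative isomorphism
\[
\alpha^*V_1\otimes\alpha^*V_2\longrightarrow\alpha^*(V_1\otimes V_2).
\]
So restriction along $\alpha$ is a monoidal equivalence.

Finally, Galindo \cite{Gal} constructs nonisomorphic finite groups whose categories of rational representations are monoidally equivalent.
\end{proof}

Call $f$ a \emph{left factor} of $f\circ g$. The hypothesis of our last result holds for $(\N^+,\times)$, for $(\N,+)$ and for every locally finite poset.

\begin{corollary}\label{cor:classical}
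Suppose that two arrows of $C'$ are equal whenever each is a left factor of the other. Then the conditions of Theorem \ref{thm:nc} hold if and only if $C\cong C'$. In particular, each of the three bialgebras of Theorem \ref{thm:real} is isomorphic to its classical counterpart if and only if $C\cong(\N^+,\times)$.
\end{corollary}
\begin{proof}
Let $\Psi\colon\Op_C\to\Op_{C'}$ be a continuous isomorphism, and let $\alpha$ be its part of arity one. Then $J=\Psi(X^2)$ is a twist: condition (i) holds for $X^2$, and condition (ii) follows from surjectivity in arity two.

Let $S$ be a finite set of arrows of $C'$ closed under left factors. We show by induction on $|S|$ that $(B_S,\star)\cong k^{|S|}$. By hypothesis we can remove an element of $S$ so that the remaining set $S'$ is still closed under left factors. By Lemma \ref{lem:B} and induction, $B_{S'}$ is an ideal with a unit, so it is a direct factor of $B_S$. The other factor has dimension one. Its product is nonzero, because $B_S\star B_S=B_SB_S=B_S$. This completes the induction, and shows that $(B,\star)$ is commutative.

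Let $b_g$ be the indicator function of an arrow $g$. For arrows $g_i$ with target $c$, the coefficient of $x_{g_1}\cdots x_{g_n}$ in $J_n=\Psi(X^n)$ is $(b_{g_1}\star\cdots\star b_{g_n})(1_c)$. So $J_n$ is symmetric. Since
\[
\Psi(x_{f_1}\cdots x_{f_n})=J_n(\alpha f_1,\dots,\alpha f_n),
\]
the map $\Psi$ commutes with permutations of letters. It therefore descends to an isomorphism $M\to M'$, and Theorem \ref{thm:rigid} gives $C\cong C'$. The converse is clear.
\end{proof}

\end{document}
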